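\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}
\newcommand{\CC}{\mathcal C}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\fact}[1]{\medskip\noindent{\bf Fact #1:}}

\begin{document}

\title[The Small Cancellation Threshold]{The Small Cancellation Threshold for Random Branched Covers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite acceptable $2$-complex with $s$ two-cells. Cho, Lafont and Skipper proved that, for each fixed $\lambda>0$, a random $n$-fold branched cover of $X$ is asymptotically almost surely homotopy equivalent to a $C'(\lambda)$ complex. We show that $\lambda$ may tend to zero at any rate with $n\lambda\to\infty$, and that the complex may be taken to come from a classical $C'(\lambda)$ presentation with exactly $s$ relators. The order $1/n$ is optimal: for some $c=c(X)>0$, no $n$-fold branched cover with non-free fundamental group is homotopy equivalent to a $C'(c/n)$ complex.
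\end{abstract}

\maketitle

\section{Introduction}

Many questions about random objects ask for a threshold, the scale of a parameter at which a property changes from unlikely to typical. In Gromov's density model of random groups, for instance, the condition $C'(\lambda)$ appears at density $\lambda/2$, see \cite{Oll}. Here we locate the small cancellation threshold in a different model.

That model was introduced by Cho, Lafont and Skipper \cite{CLS}. One takes a random $n$-fold cover of the $1$-skeleton of a finite $2$-complex $X$, and fills in every closed lift of every attaching map. The result $X(\sigma)$ is a cover of $X$ branched over the centers of the $2$-cells. Their main theorem says that, for acceptable $X$ and fixed $\lambda>0$, the space $X(\sigma)$ is asymptotically almost surely homotopy equivalent to a $2$-complex with geometric $C'(\lambda)$ small cancellation. It gives no rate for $\lambda$ or for the probability, and we know of no later improvement. We prove:

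\begin{thm}
Let $X$ be an acceptable finite polygonal $2$-complex with $s\geq 1$ two-cells, and let $X(\sigma)$ be a random $n$-fold branched cover of $X$. There are constants $a,c,C>0$, depending only on $X$, such that the following hold for all $n\geq1$ and $\lambda>0$.
\begin{enumerate}
\item[(A)] With probability at least
\[1-\frac Cn-C\exp\big(-c(n\lambda)^a\big),\]
the space $X(\sigma)$ is homotopy equivalent to the presentation $2$-complex of a $C'(\lambda)$ presentation with exactly $s$ relators.
\item[(B)] Suppose $\lambda\leq c/n$, and let $\sigma$ be arbitrary. If a component of $X(\sigma)$ has the same fundamental group as a finite $C'(\lambda)$ complex, then that group is free.
\end{enumerate}
\end{thm}

As in \cite{CLS}, a connected polygonal $2$-complex $X$ is {\it acceptable} when $\pi_1(X^{(1)})$ has rank at least two, no attaching map is trivial or a proper power in this group, and no two attaching maps are homotopic as unoriented loops. The exception in (B) cannot be removed, since free groups satisfy every small cancellation condition. It never applies to all components if $X$ has second homology, and we get a threshold in the usual sense.

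\begin{cor}\label{cor:threshold}
Suppose that $X$ is acceptable and $H_2(X;\ZZ/p)\neq0$ for some prime $p$. The probability that $X(\sigma)$ is homotopy equivalent to a finite $C'(\lambda_n)$ complex tends to one if $n\lambda_n\to\infty$, and equals zero if $n\lambda_n\leq c$.
\end{cor}

The case $s=1$ of (A) is also worth recording.

\begin{cor}
Let $X$ be the $2$-complex of a one-relator presentation with at least two generators, whose relator is neither trivial nor a proper power. Then $\pi_1(X(\sigma))$ is asymptotically almost surely a one-relator $C'(1/6)$ group.
\end{cor}

Part (A) strengthens the theorem of \cite{CLS} in several ways.
\begin{itemize}
\item The constant $\lambda$ may be any quantity of larger order than $1/n$.
\item The complex built in \cite{CLS} retains every $2$-cell whose branching index exceeds a fixed bound. Ours has only $s$ two-cells, which in general is the least possible. It also has one vertex, so small cancellation holds in the classical sense.
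\item For fixed $\lambda$ the probability of failure is $O(1/n)$, which in general is the right order.
\end{itemize}
We do not decide whether a single constant $K=K(X)$ always makes $X(\sigma)$ asymptotically almost surely homotopy equivalent to a $C'(K/n)$ complex; see Section \ref{sec:window}.

From \cite{CLS} we take the observation that pieces in $X(\sigma)$ have bounded length, and the idea of contracting the shortest $2$-cells. The probabilistic input there concerns cycles of fixed length of a word in random permutations \cite{HP}, a subject going back to Nica \cite{Nica}. We need cycles of length comparable to $n$. We show that they exist by a switching argument, a standard method for random regular graphs \cite{Wor}. We show that they are equidistributed by an entropy count of the kind used by Bowen \cite{Bow} and by Backhausz and Szegedy \cite{BS}. It follows that once the longest lift of each relator is removed, the rest of $X(\sigma)$ collapses to a graph.

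Part (B) comes from a general inequality, Theorem \ref{thm:T}: any triangular $2$-complex for a non-free $C'(\lambda)$ group has more than $10^{-5}/\lambda$ triangles. This bounds Delzant's $T$-invariant \cite{Del} from below. Kapovich and Schupp \cite{KS} bounded that invariant for generic one-relator groups by other means. Our proof is a combinatorial version of the area comparison in \cite{Coo}, in the spirit of the canonical representatives of Rips and Sela \cite{RS}. Its main tool is a theorem of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:random} contains the probabilistic estimates, Section \ref{sec:proof} proves the Main Theorem, and Section \ref{sec:remarks} discusses sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branched Coverings}

Collapsing a spanning tree reduces the model to complexes with one vertex, without changing the homotopy types of the covers \cite[Section 5.1]{CLS}. Cyclically reducing the relators does not change them either. So we assume that $X$ is the presentation $2$-complex of
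\[\langle u_1,\dots,u_t\mid r_1,\dots,r_s\rangle,\qquad t\geq2,\]
where the $r_i$ are nontrivial, cyclically reduced and not proper powers, and $r_i$ is not conjugate to $r_j^{\pm1}$ for $i\neq j$. We put $m=\sum|r_i|$. Constants in $O(\cdot)$ depend only on $X$ unless we say otherwise.

We call $2$-cells {\it disks}. The boundary circle of a disk $D$ is divided into $|D|$ {\it sides} by $|D|$ {\it corners}, and $|D|$ is the {\it length} of $D$. Sides lie on edges of the complex, and corners lie at vertices.

Choose $\sigma=(\sigma_1,\dots,\sigma_t)$ uniformly in $\Sym(n)^t$. Let $\Gamma$ be the graph on $[n]=\{1,\dots,n\}$ with an edge labeled $u_i$ from $x$ to $\sigma_i(x)$ for each $x$ and $i$. We write $x\cdot w$ for the end of the path from $x$ with label $w$. Pull the boundary circles of the disks of $X$ back along the covering $\Gamma\to X^{(1)}$, and attach a disk to $\Gamma$ along each resulting circle. This gives $X(\sigma)$.

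The corners at each vertex of $X(\sigma)$ correspond bijectively to the $m$ corners of $X$. Likewise the sides on an edge of $X(\sigma)$ correspond to the sides on its image. A disk $D$ lying over $r_i$ is a {\it lift} of $r_i$, of {\it index} $|D|/|r_i|$. The indices of the lifts of $r_i$ add up to $n$.

\subsection{Small Cancellation Conditions}

In a small cancellation complex we always require the attaching maps to be immersions.

\begin{definition}
A {\it reading} of a nontrivial edge path along a disk $D$ is a lift of it to an immersed path in the boundary circle of $D$. The lift may run in either direction and may wind around several times. A {\it piece} is a path with two different readings, along the same disk or different disks. The complex is $C'(\lambda)$ if every piece that is read along a disk $D$ has length less than $\lambda|D|$.
\end{definition}

For a presentation $2$-complex this is the classical condition, with proper powers and repeated relators excluded. The next lemma is a form of the bound on overlaps in \cite[Section 2.2]{CLS}. Put $P=2\max|r_i|$.

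\begin{lemma}\label{lem:pieces}
Every piece in $X$ or in $X(\sigma)$ has length less than $P$.
\end{lemma}

\begin{proof}
Two readings in $X(\sigma)$ project to two different readings in $X$, so it is enough to treat $X$. Two readings of a path of length $P$ extend to bi-infinite words with periods $|r_i|$ and $|r_j|$ that agree in $|r_i|+|r_j|$ consecutive places. By the Fine--Wilf theorem \cite{FW} the words are equal. As no relator is a proper power, the two readings begin with equal cyclic permutations of $r_i^{\pm1}$ and $r_j^{\pm1}$. Hence $i=j$. The directions agree because $r_i$ is not conjugate to $r_i^{-1}$, and the starting corners agree because $r_i$ is not a proper power.
\end{proof}

We use the following standard facts about a $C'(\lambda)$ complex with $\lambda\leq1/6$, see \cite[Chapter V]{LS} and \cite{MW}. The complex is aspherical. In its universal cover, disks are embedded, and two distinct disks that meet do so in a vertex or a single piece. Finally, {\it Greendlinger's lemma} \cite[Theorem V.4.4]{LS} holds: a nontrivial null-homotopic closed path without backtracking has a subpath that is read along some disk $R$ and is longer than $(1-3\lambda)|R|$.

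\subsection{Projection Axioms}

Let $\mathbf Y$ be a family of metric spaces, with a nonempty subset $\pi_U(V)\subset U$ for all distinct $U,V\in\mathbf Y$. Write $d_U(V,W)=\diam(\pi_U(V)\cup\pi_U(W))$.

\begin{proposition}[{\cite[Theorem 4.1 and Lemma 4.13]{BBFS}}]\label{prop:BBFS}
Suppose that for some $\theta>0$ and all distinct $U,V,W$:
\begin{enumerate}
\item[(P0)] $\diam\pi_U(V)\leq\theta$;
\item[(P1)] $\min\{d_U(V,W),d_V(U,W)\}\leq\theta$;
\item[(P2)] only finitely many $U'\neq V,W$ have $d_{U'}(V,W)>\theta$.
\end{enumerate}
Then there are nonempty sets $\pi'_U(V)$, contained in the $\theta$-neighborhood of $\pi_U(V)$, whose associated distances $d'$ satisfy
\begin{equation}\label{eq:strong}
d'_U(V,W)>11\theta\quad\Longrightarrow\quad\pi'_V(U)=\pi'_V(W)
\end{equation}
for distinct $U,V,W$. A group that acts on $\mathbf Y$ preserving the metrics and the projections $\pi$ also preserves $\pi'$.
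\end{proposition}

\section{Random Branched Coverings}\label{sec:random}

\subsection{Sparsity of the $1$-skeleton}

Fix the constants
\[\ell_0=30P^2,\quad v_0=2\ell_0(2t)^{2P+1},\quad \mu=\min\Big\{\frac1{4Pm},\frac1{2v_0}\Big\},\quad \epsilon=(2^{t+1}\ee)^{-1/\mu}.\]
Call $\sigma$ {\it sparse} if every subgraph of $\Gamma$ with $v\leq\epsilon n$ vertices has at most $(1+\mu)v$ edges. The following estimate is standard.

\begin{lemma}\label{lem:sparse}
With probability $1-O(1/n)$, the tuple $\sigma$ is sparse and $\Gamma$ is connected.
\end{lemma}

\begin{proof}
A given set of $v$ vertices has $tv$ outgoing edges. Any $k$ of them all end in the set with probability at most $(v/n)^k$. Taking $k=v+\lfloor\mu v\rfloor+1$, we see that sparsity fails with probability at most
\[\sum_{1\leq v\leq\epsilon n}\Big(\frac{\ee n}v\Big)^v2^{tv}\Big(\frac vn\Big)^{v+\lfloor\mu v\rfloor+1}\leq\frac1{\epsilon n}\sum_{v\geq1}v\,(2^t\ee\,\epsilon^\mu)^v=\frac2{\epsilon n}.\]
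A given set of $v$ vertices is invariant with probability $\binom nv^{-t}$, and $\sum_{1\leq v\leq n/2}\binom nv^{1-t}=O(1/n)$.
\end{proof}

For a set $\CC$ of disks, let $\|\CC\|$ be the sum of their lengths. A side of a disk of $\CC$ is {\it free in $\CC$} if no other side of a disk of $\CC$ lies on the same edge.

\begin{lemma}\label{lem:free}
If $\sigma$ is sparse and $0<\|\CC\|\leq\epsilon n$, then some disk of $\CC$ has at least half of its sides free in $\CC$.
\end{lemma}

\begin{proof}
Let $\Gamma_\CC\subset\Gamma$ be the union of the boundaries of the disks of $\CC$. It has $v\leq\|\CC\|$ vertices, each of valence at least two, and at most $(1+\mu)v$ edges. So at most $2\mu\|\CC\|$ of its vertices have valence three or more. These {\it branch vertices} carry at most $2m\mu\|\CC\|$ corners.

Take a side that is not free, and a second side on the same edge. Follow the two boundary circles in the direction given by the first. By Lemma \ref{lem:pieces} they part after fewer than $P$ edges, and they do so at a branch vertex. Thus one of the $P$ corners following the first side is at a branch vertex. So at most $2Pm\mu\|\CC\|\leq\|\CC\|/2$ sides are not free.
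\end{proof}

\subsection{Lengths of disks}

Let $\Lambda_L$ be the total length of the disks of $X(\sigma)$ of length at most $L$. Put $c_0=\epsilon/(8\ee m)$.

\begin{proposition}\label{prop:short}
For all $L\geq1$ and $0<b\leq n$,
\[\PP(\sigma\text{ is sparse and }\Lambda_L\geq b)\leq\exp(1-c_0b/L).\]
\end{proposition}

\begin{proof}
Let $k=\lfloor c_0b/L\rfloor$. We may assume $k\geq1$. Note that $kL\leq\epsilon n\leq n/2$ and $kL\leq b/2$.

A corner of $X(\sigma)$ is a pair consisting of a point of $[n]$ and a corner of $X$, so the set of corners does not depend on $\sigma$. Fix corners $q_1,\dots,q_k$ and positive integers $\ell_1,\dots,\ell_k\leq L$. Let $R_i$ be the disk containing $q_i$. Let $E_j$ be the set of $\sigma$ such that $R_1,\dots,R_j$ are distinct and, for each $i\leq j$, the disk $R_i$ has length $\ell_i$ and at least half of its sides are free in $\{R_1,\dots,R_i\}$. Thus $E_0=\Sym(n)^t$. We claim that
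\begin{equation}\label{eq:switch}
|E_j|\leq\frac4n|E_{j-1}|.
\end{equation}

Given $\sigma\in E_j$, choose a side of $R_j$ that is free in $\{R_1,\dots,R_j\}$. Say it is the $p$-th side after $q_j$, and lies on the edge from $x$ to $\sigma_i(x)$. Then choose $y$ such that the edge from $y$ to $\sigma_i(y)$ lies on none of $R_1,\dots,R_j$. There are at least $\ell_j/2$ choices for $p$ and $n/2$ for $y$. Exchange the values of $\sigma_i$ at $x$ and $y$. The disks $R_1,\dots,R_{j-1}$ are unaffected, so the new tuple $\sigma'$ lies in $E_{j-1}$.

The pair $(\sigma',p)$ determines $\sigma$ and $y$. Indeed, $p$ determines the label $u_i$ and the direction in which the side crosses its edge. Follow the relator from $q_j$ for $p-1$ steps forward, and for $\ell_j-p$ steps backward. Both walks use only unchanged edges, so they can be carried out in $\sigma'$, and they find $x$ and $\sigma_i(x)$. Then $y$ is the preimage of $\sigma_i(x)$ under $\sigma_i'$, and the exchange can be undone. Hence $|E_j|\,\ell_jn/4\leq|E_{j-1}|\,\ell_j$, which is \eqref{eq:switch}.

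Call $(q_1,\dots,q_k)$ {\it admissible} if $\sigma\in E_k$ for some choice of the $\ell_i\leq L$. By \eqref{eq:switch}, the expected number of admissible tuples is at most $(mn)^kL^k(4/n)^k=(4mL)^k$.

Now suppose that $\sigma$ is sparse and $\Lambda_L\geq b$. At least $(b-kL)^k\geq(b/2)^k$ tuples of corners lie in $k$ distinct disks of length at most $L$. Each such tuple has an admissible reordering: use Lemma \ref{lem:free} to choose the last disk, remove it, and repeat. So there are at least $(b/2)^k/k!$ admissible tuples. By Markov's inequality the probability in question is at most $(8mkL/b)^k\leq\ee^{-k}$.
\end{proof}

\subsection{Equidistribution of disks}

For a set $\CC$ of disks, let $n\alpha_i$ be the sum of the indices of the lifts of $r_i$ in $\CC$. For a side $z$ of the disk $r_i$ of $X$, put $\alpha_z=\alpha_i$. Let $S_u$ be the set of sides of $X$ on the generator $u$. The next result says that the sides on a random edge of $X(\sigma)$ belong to $\CC$ almost independently.

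\begin{proposition}\label{prop:equi}
Let $n\geq2$. With probability at least $1-1/n$, the following holds for every set $\CC$ of disks, every generator $u$ and every $S\subset S_u$. Among the edges labeled $u$, the proportion on which the sides belonging to $\CC$ are exactly those over $S$ is
\[\prod_{z\in S}\alpha_z\prod_{z\in S_u\setminus S}(1-\alpha_z)+O\Big(\sqrt{\frac{\log n}n}\Big).\]
\end{proposition}

\begin{proof}
Let $\QQ$ be the set of corners of $X$. For a nontrivial reduced word $w$, let $\QQ_w$ be the set of corners at which a reading of $w$ starts. For $q\in\QQ_w$, let $\tau_w(q)$ be the corner at which that reading ends. Since the relators are cyclically reduced, each corner lies in $\QQ_h$ for exactly two letters $h\in\{u_1^{\pm1},\dots,u_t^{\pm1}\}$. The map $\tau_h$ is a bijection $\QQ_h\to\QQ_{h^{-1}}$.

A set $\CC$ defines a function $\xi:[n]\to\{0,1\}^\QQ$, where $\xi_q(x)=1$ when the corner $(x,q)$ belongs to a disk of $\CC$. It satisfies
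\begin{equation}\label{eq:compat}
\xi_q(x)=\xi_{\tau_w(q)}(x\cdot w)\qquad(x\in[n],\ q\in\QQ_w).
\end{equation}
For any function $\xi:[n]\to\{0,1\}^\QQ$ and $A\subset\QQ$, let $H(A)$ be the Shannon entropy of $(\xi_q(x))_{q\in A}$, with $x$ uniform in $[n]$. Let $I(A;B)$ be the corresponding mutual information. We use the basic properties of these quantities freely, see \cite{CT}. Put
\[\Delta=\sum_{i=1}^tH(\QQ_{u_i})-H(\QQ).\]

We first bound $\Delta$ from above. There are at most $(n+1)^{2^m}$ possible laws for $\xi(x)$, and at most $\ee^{nH(\QQ)}$ functions $\xi$ with a given law. For a fixed $\xi$, condition \eqref{eq:compat} with $w=u_i$ asks $\sigma_i$ to carry each part of one partition of $[n]$ onto a prescribed part of another. The first partition is given by the values of $(\xi_q)_{q\in\QQ_{u_i}}$. The probability of this is either zero or the reciprocal of a multinomial coefficient, so it is at most $(n+1)^{2^m}\ee^{-nH(\QQ_{u_i})}$. The $\sigma_i$ are independent. Hence the expected number of $\xi$ satisfying \eqref{eq:compat} with $\Delta\geq\beta$ is at most $(n+1)^{(t+1)2^m}\ee^{-n\beta}$. So with probability at least $1-1/n$, every $\CC$ has
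\begin{equation}\label{eq:Delta}
\Delta=O(\log n/n).
\end{equation}

Now fix $\CC$. By \eqref{eq:compat} we have $H(\QQ_h)=H(\QQ_{h^{-1}})$, so $2\Delta=\sum_hH(\QQ_h)-2H(\QQ)$, the sum being over all $2t$ letters. We follow the usual proof of Shearer's inequality and keep one of the error terms. Fix a letter $h_0$, and order $\QQ$ so that $\QQ_{h_0}$ comes last. Let $\kappa_q$ be the entropy of $\xi_q$ conditioned on all earlier coordinates. Then $\sum_q\kappa_q=H(\QQ)$ and $\sum_{q\in\QQ_h}\kappa_q\leq H(\QQ_h)$ for every $h$, while
\[\sum_{q\in\QQ_{h_0}}\kappa_q=H(\QQ_{h_0})-I(\QQ_{h_0};\QQ\setminus\QQ_{h_0}).\]
Summing over $h$ counts each corner twice, and gives
\begin{equation}\label{eq:mutual}
I(\QQ_{h_0};\QQ\setminus\QQ_{h_0})\leq2\Delta.
\end{equation}

Put $J(A)=\sum_{q\in A}H(\{q\})-H(A)$, so that $J(A\sqcup B)=J(A)+J(B)+I(A;B)$. Let $w$ be a reduced word with $\QQ_w\neq\emptyset$. By \eqref{eq:compat}, the map $\tau_w$ preserves $J$ on subsets of $\QQ_w$. The set $\QQ_w$ is partitioned into the sets $\QQ_{wh}$, according to the next letter $h$ of the reading. Say $\nu$ of these are nonempty. The map $\tau_w$ sends $\QQ_{wh}$ into $\QQ_h$, and sends the other parts into $\QQ\setminus\QQ_h$. Splitting off one part at a time and using \eqref{eq:mutual}, we get
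\[J(\QQ_w)\leq\sum_hJ(\QQ_{wh})+2\Delta(\nu-1).\]
When $|w|=P$, Lemma \ref{lem:pieces} gives $|\QQ_w|\leq1$, so $J(\QQ_w)=0$. By downward induction on $|w|$, we have $J(\QQ_w)\leq2\Delta(|\QQ_w|-1)$ whenever $\QQ_w\neq\emptyset$. In particular $J(\QQ_u)\leq2m\Delta$.

Finally, $\QQ_u$ is in bijection with $S_u$, and the coordinate corresponding to $z$ has mean $\alpha_z$. The number $J(\QQ_u)$ is the relative entropy of the joint law of these coordinates with respect to the product of their marginals. Pinsker's inequality and \eqref{eq:Delta} finish the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Constructing the presentation}

We prove part (A), with $a=1/m$. By enlarging $C$ we may assume that $n$ is large in terms of $X$, and that $n\lambda\geq36Pts$. Put
\[\eta=\max\Big\{n^{-1/(3m)},\ \Big(\frac{36Pts}{n\lambda}\Big)^{1/m}\Big\}\leq1,\qquad k=\frac{\eta^mn}{9ts}.\]
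Then $\eta^m\geq n^{-1/3}$ and $4P/k\leq\lambda$. Consider the following properties:
\begin{enumerate}
\item $\sigma$ is sparse and $\Gamma$ is connected;
\item the conclusion of Proposition \ref{prop:equi} holds;
\item $\Lambda_{\ell_0}<\sqrt n$;
\item each $r_i$ has a lift $D_i$ of index at least $\eta n$.
\end{enumerate}
If (4) fails, then the lifts of some $r_i$ all have length at most $m\eta n$, so $\Lambda_{m\eta n}\geq n$. By Lemma \ref{lem:sparse} and Propositions \ref{prop:short} and \ref{prop:equi}, all four properties hold except with probability
\[O(1/n)+\exp\big(1-c_0/(m\eta)\big)\leq C/n+C\exp\big(-c(n\lambda)^{1/m}\big).\]
From now on we assume (1)--(4), and the argument is deterministic. Let $Z$ be obtained from $X(\sigma)$ by deleting the interiors of $D_1,\dots,D_s$.

\fact1 {\it The complex $Z$ collapses to a graph.}

\medskip
It is enough to show that every nonempty set $\CC$ of disks of $Z$ has a free side. We can then remove that disk together with the edge under the free side, and repeat. If $\|\CC\|\leq\epsilon n$, use Lemma \ref{lem:free}. Otherwise $\alpha_i>\epsilon/m$ for some $i$, because $\|\CC\|=n\sum\alpha_i|r_i|$. Also $1-\alpha_j\geq\eta$ for every $j$, because $D_j\notin\CC$. Apply Proposition \ref{prop:equi} with $S$ consisting of one side of $r_i$. The main term is at least $(\epsilon/m)\eta^m\geq(\epsilon/m)n^{-1/3}$, which exceeds the error. So some edge carries exactly one side of $\CC$.

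\medskip
Call a disk {\it tiny} if its length is at most $\ell_0$. The $D_i$ are not tiny. For a tiny disk $R$, let $B(R)$ be the union of $R$ with the full subgraph on the vertices at distance at most $2P$ from $\partial R$. It has at most $v_0/2$ vertices.

\fact2 {\it The $B(R)$ are contractible and pairwise disjoint. Let $X'$ be obtained from $X(\sigma)$ by collapsing each of them to a point. Then the attaching maps of $X'$ are immersions, its pieces have length less than $P$, and its disks have length greater than $6P$.}

\medskip
Since $\mu v_0<1$, sparsity shows that a connected subgraph with at most $v_0$ vertices contains at most one embedded cycle. So the graph of $B(R)$ is a cycle with trees attached, and $\partial R$ runs around this cycle. By Lemma \ref{lem:pieces} it does so only once, and no other disk runs around the same cycle. Hence $B(R)$ is contractible. If $B(R)$ met $B(R')$ with $R'\neq R$, their union would contain two cycles, which is impossible.

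Edges outside $B(R)$ can meet it only at vertices at distance exactly $2P$ from $\partial R$. The {\it descent} from such a vertex is the path of length $2P$ down its tree to $\partial R$. A {\it passage} is a maximal subpath in $B(R)$ of the boundary of a disk that is not tiny, taken in either direction. A passage from $v$ to $v'$ is of one of two kinds. A {\it direct} passage is the geodesic from $v$ to $v'$ in one of the trees, and may be trivial. An {\it indirect} passage follows the descent from $v$, then runs along $\partial R$ for at least one and fewer than $P$ edges, and then follows the descent from $v'$ backward.

For an indirect passage, the two descents share fewer than $P$ edges, since the shared part is read once in each direction. In particular $v\neq v'$. So every closed passage is trivial, and the attaching maps in $X'$ are immersions.

Next, two passages from $v$ to $v'$ are the same path. This is clear if both are direct. If one is indirect, then by the previous paragraph both begin with the first $P$ edges of the descent from $v$. By Lemma \ref{lem:pieces} they then come from the same reading. It follows that a piece in $X'$ lifts to a piece in $X(\sigma)$ that is at least as long.

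Finally, passages have length less than $5P$, and consecutive passages are separated by an edge that survives in $X'$. So a disk of length greater than $\ell_0=30P^2$ has length greater than $6P$ in $X'$. This proves Fact 2.

\medskip
Let $Z'\subset X'$ be the image of $Z$. Then $X'\simeq X(\sigma)$, and $Z'$ is a $C'(1/6)$ complex.

\fact3 {\it Let $\gamma$ and $\gamma'$ be paths in $X'$, each either trivial or read along one of the $D_i$. If they are homotopic in $Z'$ relative to their endpoints, then $\gamma=\gamma'$.}

\medskip
Otherwise, apply Greendlinger's lemma in $Z'$ to the free reduction of $\gamma^{-1}\gamma'$. We obtain a subpath of length greater than $3P$ that is read along a disk of $Z'$. At least $P$ consecutive edges of it lie in $\gamma$ or in $\gamma'$, and so are also read along some $D_i$. This contradicts Fact 2.

\fact4 {\it There is a set $M$ of edges of $X'$, lying on no disk of $Z'$, such that each $D_i$ crosses at least $k$ edges of $M$. Moreover, the complex $Z'_0$ obtained from $Z'$ by deleting $M$ is homotopy equivalent to a connected graph of rank at least two.}

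\medskip
Apply Proposition \ref{prop:equi} to $\CC=\{D_1,\dots,D_s\}$, a generator $u$ occurring in $r_i$, and $S=S_u$. It shows that $D_i$ crosses at least $\eta^mn-O(\sqrt{n\log n})$ edges that lie on no disk of $Z$. By (3), at most $v_0\sqrt n$ edges lie in the sets $B(R)$. Discarding these leaves at least $\eta^mn/2$ candidates for each $i$. An edge of $\Gamma$ meets at most $4t$ edges. So we can greedily choose $\lfloor\eta^mn/(8ts)\rfloor$ candidates for each $i$, with no two chosen edges sharing a vertex.

Delete the chosen edges from $\Gamma$. To count the components we may keep the loops, so that every vertex still has valence at least three. A component with $v$ vertices then has at least $3v/2$ edges, and sparsity gives $v>\epsilon n$. So there are fewer than $1/\epsilon$ components. As $\Gamma$ is connected, restoring fewer than $1/\epsilon$ chosen edges makes the graph connected again. Restore two more, and let $M$ be the set of chosen edges still deleted. For large $n$, each $D_i$ crosses at least $k$ of them. The collapses of Fact 1 do not involve $M$, so $Z'_0$ is homotopy equivalent to a connected graph. The last two restored edges lie on no disk of $Z'$, so the rank is at least two. This proves Fact 4.

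\medskip
We can now write down the presentation. Choose a base vertex, and a path in $Z'_0$ from it to each vertex. Every edge path in $Z'$ then defines an element of
\[\pi_1(Z')=A*F(M),\qquad A=\pi_1(Z'_0).\]
Here $A$ is free of rank at least two, and $F(M)$ is the free group on the edges of $M$, arbitrarily oriented. Cutting $\partial D_i$ at the edges of $M$ gives a cyclic word
\[W_i=x_1g_1x_2g_2\cdots x_{k_i}g_{k_i},\qquad x_j\in M^{\pm1},\quad g_j\in A,\quad k_i\geq k.\]
Fact 3 has two consequences.
\begin{enumerate}
\item[(a)] If $x_{j+1}=x_j^{-1}$, then $g_j\neq1$.
\item[(b)] A sequence $(x_1,g_1,\dots,g_{P-1},x_P)$ occurs at most once in the cyclic words $W_1^{\pm1},\dots,W_s^{\pm1}$.
\end{enumerate}
For (a), a failure would give a nontrivial null-homotopic path read along $D_i$. For (b), two occurrences would give homotopic paths, hence one path of length at least $P$ with two readings, contrary to Fact 2.

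It remains to make the $g_j$ comparable in length. Fix a basis of $A$. The Cayley tree of $A$ has uncountably many ends, and only countably many have nontrivial stabilizer. So we can choose ends $\zeta_x$, for $x\in M^{\pm1}$, with trivial stabilizers and in distinct $A$-orbits. Let $w_x\in A$ be the prefix of $\zeta_x$ of length $N$. Consider the automorphism of $A*F(M)$ that fixes $A$ and sends $x$ to $w_x\,x\,w_{x^{-1}}^{-1}$. It sends $W_i$ to a conjugate of
\[W_i'=x_1h_1\cdots x_{k_i}h_{k_i},\qquad h_j=w_{x_j^{-1}}^{-1}\,g_j\,w_{x_{j+1}}.\]
By (a), the ends $\zeta_{x_j^{-1}}$ and $g_j\zeta_{x_{j+1}}$ are distinct. So $|h_j|-2N$ stays bounded as $N\to\infty$. Fix $N$ so large that $N\leq|h_j|\leq3N$ in all cases.

Write each $h_j$ as a reduced word. Then $W_i'$ is cyclically reduced, of length at least $kN$. The triple $(x_j,h_j,x_{j+1})$ determines $g_j$. So by (b), a piece of $W_1',\dots,W_s'$ contains fewer than $P$ letters from $M^{\pm1}$, and its length is less than $4PN$. Since $4P/k\leq\lambda$, these $s$ relators satisfy $C'(\lambda)$.

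The complex $Z'$ is homotopy equivalent to a bouquet of circles, and $X'$ is obtained from it by attaching $D_1,\dots,D_s$. Hence $X(\sigma)$ is homotopy equivalent to the presentation $2$-complex with relators $W'_1,\dots,W'_s$. This proves (A). \qed

\subsection{The lower bound}

Coning each disk of $X(\sigma)$ from its center divides $X(\sigma)$ into $mn$ triangles. So part (B), for any $c\leq10^{-5}/m$, follows from the next theorem.

\begin{theorem}\label{thm:T}
Let $G$ be the fundamental group of a finite connected $C'(\lambda)$ complex $Y$, and also of a finite connected $2$-complex $\Sigma$ whose $2$-cells are $T$ triangles. If $\lambda T\leq10^{-5}$, then $G$ is free.
\end{theorem}

We may assume $T\geq1$, so that $\lambda\leq10^{-5}$. We work in the universal cover $\widetilde Y$, which is contractible. Geodesics are taken in its $1$-skeleton.

\begin{lemma}\label{lem:convex}
Let $R_1,R_2,R_3$ be disks of $\widetilde Y$, and let $q=q_1q_2q_3$ be a path in which each $q_j$ is trivial or lies in $\partial R_j$. Every geodesic $p$ with the same endpoints as $q$ lies in $U=\bigcup\partial R_j$.
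\end{lemma}

\begin{proof}
Take a counterexample with $|p|+|q|$ minimal. Then $p^{-1}q$ is nontrivial and has no backtracking. By Greendlinger's lemma it contains an arc $\gamma$ of some $\partial R$, longer than $(1-3\lambda)|R|$. The part of $\gamma$ in $p$ is geodesic, so has length at most $|R|/2$. Hence $\gamma$ shares with some $q_j$ a subpath longer than $\lambda|R|$, and $R=R_j$. Replace $\gamma$ by the complementary arc of $\partial R$, and absorb that arc into $q_j$. Any edges removed from $p$ lie in $U$, so we have a shorter counterexample.
\end{proof}

In particular, the boundary of a disk is convex, and a geodesic contains at most half of its edges.

Choose an orientation and a base vertex for each disk $D$, equivariantly. Let $\omega_D$ be the real $1$-cochain with value $1/|D|$ on each positively oriented edge of $\partial D$, and zero off $\partial D$. Thus $\omega_D(\partial D)=1$, and $|\omega_D(p)|\leq1/2$ for a geodesic $p$. A closed path $\gamma$ bounds a unique $2$-chain, and we write $D^*(\gamma)\in\ZZ$ for the coefficient of $D$ in it.

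\begin{lemma}\label{lem:triangle}
For every geodesic triangle $\gamma$ and every disk $D$, we have $|\omega_D(\gamma)-D^*(\gamma)|\leq18\lambda$.
\end{lemma}

\begin{proof}
Take a reduced van Kampen diagram for $\gamma$. We first show that each face $R$ has an arc of length at least $|R|/7$ on a side of $\gamma$. This is the curvature count behind Strebel's classification of triangles \cite{Str}.

Consider a maximal nonsingular subdisk of the diagram. The sides of $\gamma$ are embedded, so the boundary of the subdisk is divided by at most three points into subpaths of the sides. If the subdisk has one face, we are done. Otherwise erase its vertices of valence two, and let $i(R)$ and $e(R)$ count the interior and exterior arcs of a face $R$. Interior arcs are pieces, and $i(R)\geq e(R)$. Euler's formula gives
\[\sum_R\big(6-i(R)-2e(R)\big)\geq6.\]
A term with $e(R)\geq2$ is not positive. If $e(R)=0$, or if $e(R)=1$ and the exterior arc is geodesic, then $i(R)>1/(2\lambda)$ and the term is negative. So at most three terms are positive, and each is at most $3$. Every term is therefore at least $-3$, which gives $i(R)\leq9$ and $e(R)\leq3$. Thus $\partial R$ consists of at most nine pieces and six subpaths of the sides. One of the latter has length at least $(1-9\lambda)|R|/6\geq|R|/7$. Choose one and call it the {\it main arc} of $R$.

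Now $\omega_D(\gamma)$ is the signed sum of $\omega_D(\partial R)$ over the faces. The faces that map to $D$ contribute $D^*(\gamma)$. Each other face contributes less than $\lambda$ in absolute value, and nothing unless its image meets $D$. So it suffices to show, for each side $p$, that at most six faces with main arc on $p$ map to disks that meet $D$ and differ from it.

Let $R_1,\dots,R_l$ be the images of these faces, in order along $p$. By Lemma \ref{lem:convex}, all their main arcs lie in $\partial R_1\cup\partial D\cup\partial R_l$. Any fourth disk $R$ has fewer than $3\lambda|R|$ edges in this union, so every $R_j$ equals $R_1$ or $R_l$. The main arcs have no edges in common, and $p$ contains at most half of the edges of a disk. So each disk occurs at most three times, and $l\leq6$.
\end{proof}

We next define projections. Let $\mathbf Y$ be the set of vertices and disks of $\widetilde Y$. To a disk we attach the circle $\RR/\ZZ$, and to a vertex a one-point space. For a disk $D$ and a vertex $y$, let $\pi_D(y)$ be the set of values $\omega_D(p)\bmod1$, where $p$ ranges over the geodesics from the base vertex of $D$ to $y$. For a disk $R\neq D$, let $\pi_D(R)$ be the union of the $\pi_D(y)$ over the vertices $y$ of $R$. By Lemma \ref{lem:triangle}, if $p$ is a geodesic from $x$ to $y$, then
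\begin{equation}\label{eq:proj}
\text{every element of }\pi_D(y)-\pi_D(x)\text{ is within }18\lambda\text{ of }\omega_D(p)\text{ in }\RR/\ZZ.
\end{equation}

Two vertices of a disk $R\neq D$ are joined by a geodesic $p$ in $\partial R$, and $|\omega_D(p)|<\lambda$. So all projections have diameter at most $19\lambda$. Put $\theta=56\lambda$. If vertices of $V$ and $W$ are joined by a geodesic with no edge in $\partial D$, then \eqref{eq:proj} gives $d_D(V,W)\leq\theta$. This proves (P2). Axiom (P1) is trivial unless $U$ and $V$ are both disks. In that case take a shortest path from a vertex of $W$ to $\partial U\cup\partial V$. It has no edge in either boundary, so $d_U(V,W)\leq\theta$ if it ends in $V$, and $d_V(U,W)\leq\theta$ if it ends in $U$.

Proposition \ref{prop:BBFS} now provides $G$-equivariant projections $\pi'$. They satisfy \eqref{eq:proj} with $130\lambda$ in place of $18\lambda$. Put $\rho=11\theta=616\lambda$. For vertices $x,y,z$, say that a disk $D$ is {\it long} for $\{x,y\}$ if $d'_D(x,y)>2\rho$. Say that it is {\it exceptional} for $(\{x,y\},z)$ if, in addition, the set $\pi'_D(z)$ equals neither $\pi'_D(x)$ nor $\pi'_D(y)$. The following is a variant of the lemma on triangles of standard paths in \cite[Section 3]{BBFS}.

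\begin{lemma}\label{lem:exceptional}
At most two disks are exceptional for $(\{x,y\},z)$.
\end{lemma}

\begin{proof}
For distinct disks that are long for $\{x,y\}$, write $D<R$ if
\[\pi'_D(R)=\pi'_D(y)\quad\text{and}\quad\pi'_R(D)=\pi'_R(x).\]
Any two are comparable. Indeed, one of $d'_R(D,y)$ and $d'_R(D,x)$ exceeds $\rho$. In the first case, \eqref{eq:strong} gives $\pi'_D(R)=\pi'_D(y)$. Then $d'_D(R,x)>\rho$, and \eqref{eq:strong} gives $D<R$. In the second case $R<D$, by symmetry.

Suppose that $D<R$ are both exceptional. If $d'_R(x,z)>\rho$, then $d'_R(D,z)>\rho$, so $\pi'_D(z)=\pi'_D(R)=\pi'_D(y)$, a contradiction. Thus $d'_R(x,z)\leq\rho$, and symmetrically $d'_D(z,y)\leq\rho$. Three exceptional disks could be named so that $D<R$ and $R<Q$. Then $d'_R(x,y)\leq d'_R(x,z)+d'_R(z,y)\leq2\rho$, and $R$ would not be long.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Choose a $G$-equivariant map $f:\widetilde\Sigma\to\widetilde Y$ that sends vertices to vertices and edges to geodesics. Fix a disk $D$ of $\widetilde Y$, and regard $D^*$ as the $2$-cochain dual to $D$. We will show that $f^*D^*$ is the coboundary of a finitely supported integral cochain.

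For each vertex $x$ of $\widetilde\Sigma$ choose a point $\Theta(x)\in\pi'_D(f(x))$, making the same choice whenever the sets are equal. For an oriented edge $e$ from $x$ to $y$, let $w(e)$ be the real number that is congruent to $\Theta(y)-\Theta(x)$ modulo $1$ and within $130\lambda$ of $\omega_D(f(e))$. The coboundary $\delta w$ is integer valued. By Lemma \ref{lem:triangle} it is within $408\lambda<1$ of $f^*D^*$. So $\delta w=f^*D^*$.

Call $e$ {\it long} if $D$ is long for $\{f(x),f(y)\}$, and {\it short} otherwise. The image of a long edge must contain an edge of $\partial D$, so there are only finitely many long edges. Since $|w(e)|\leq1/2+130\lambda$, we have $|w(e)|\leq2\rho$ for short $e$, and $w(e)=0$ when $\Theta(x)=\Theta(y)$.

Call a triangle of $\widetilde\Sigma$ {\it exceptional} if $D$ is exceptional for the images of its three vertices, in some order. By Lemma \ref{lem:exceptional}, a given triangle has this relation to at most six disks. The group $G$ acts freely on disks and preserves $\pi'$, so for our fixed $D$ there are at most $6T$ exceptional triangles. Each has at most two short sides. A short side $e$ from $x$ to $y$ sweeps out the arc of $\RR/\ZZ$ that starts at $\Theta(x)$ and has signed length $w(e)$. These arcs have total length at most
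\[12T\cdot2\rho=14784\,\lambda T<1.\]
Choose $\zeta\in\RR$ whose class lies in none of the arcs and is not a value of $\Theta$.

Let $\widehat\Theta(x)$ be the lift of $\Theta(x)$ to $(\zeta,\zeta+1)$, and put $\psi=w-\delta\widehat\Theta$. This is an integral cochain with $\delta\psi=f^*D^*$, and it vanishes on the short sides of exceptional triangles. Let $\phi$ equal $\psi$ on long edges and zero on short edges. We check that $\delta\phi=f^*D^*$ on each triangle.
\begin{itemize}
\item On an exceptional triangle, $\phi=\psi$.
\item On a triangle with no long side, $|\delta w|\leq6\rho<1$, so $f^*D^*=0=\delta\phi$.
\item Any other triangle has a long side $xy$ and a third vertex $z$ with, say, $\pi'_D(f(z))=\pi'_D(f(y))$. Then $xz$ is long and $\psi(yz)=0$, so again $\phi=\psi$.
\end{itemize}

As $D$ was arbitrary, the map $f^*:H^2_c(\widetilde Y;\ZZ)\to H^2_c(\widetilde\Sigma;\ZZ)$ is zero. This is the natural map $H^2(G;\ZZ G)\to H^2(\Sigma;\ZZ G)$. It is injective, because a $K(G,1)$ can be built from $\Sigma$ by adding cells of dimension at least three. Hence $H^2(G;\ZZ G)=0$. Since $Y$ is a finite $2$-dimensional $K(G,1)$, the group $G$ has cohomological dimension at most one \cite[Proposition VIII.6.7]{Bro}. By Stallings' theorem \cite{Sta}, it is free.
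\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The first claim is part (A). For the second, send each edge and each disk of $X$ to the sum of its lifts. This commutes with the boundary map, so it embeds $H_2(X;\ZZ/p)$ in $H_2(X(\sigma);\ZZ/p)$. If $X(\sigma)$ were homotopy equivalent to a finite $C'(\lambda_n)$ complex with $n\lambda_n\leq c$, its components would be aspherical, with free fundamental groups by (B). Its second homology would then vanish.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Number of relators and probability of failure}

The embedding in the last proof also exists over $\ZZ$, so $b_2(X(\sigma))\geq b_2(X)$. When all the relators lie in the commutator subgroup, we have $b_2(X)=s$. In that case no complex with fewer than $s$ two-cells is homotopy equivalent to $X(\sigma)$.

The term $C/n$ in (A) cannot be improved in general. Let $X$ be the torus with its standard presentation. With probability $(1+o(1))/n$, the permutations $\sigma_1$ and $\sigma_2$ have a common fixed point. Then one component of $X(\sigma)$ is a torus, which is not homotopy equivalent to any finite $C'(1/6)$ complex.

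\subsection{Free covers}

If $r_1,\dots,r_s$ are part of a basis of the free group, then every $X(\sigma)$ is homotopy equivalent to a graph, so the exception in (B) does occur. When $H_2(X;\ZZ/p)=0$ for every prime $p$, we have not determined in general how likely $\pi_1(X(\sigma))$ is to be free.

\subsection{The critical window}\label{sec:window}

For $\lambda=K/n$ with $K$ fixed, part (A) bounds the limiting probability of failure by $C\exp(-cK^a)$, which is small but positive. For the torus, a single $K$ works asymptotically almost surely. Indeed, Proposition \ref{prop:short} shows that $X(\sigma)$ has $o(n)$ disks, so it is a surface of genus $(1/2-o(1))n$, and one can use the standard presentation.

For general $X$, our construction depends on the size of the longest lift of each relator. Already for a uniform permutation, and any fixed $\eta>0$, all cycles are shorter than $\eta n$ with probability bounded away from zero. It would be interesting to know whether there is an $X$ for which no single $K$ suffices.

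\begin{thebibliography}{BBFS}

\bibitem[BS]{BS} \'A. Backhausz and B. Szegedy, {\it On large-girth regular graphs and random processes on trees}, Random Structures Algorithms 53 (2018), 389--416.

\bibitem[BBFS]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, {\it Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019), 1--32; arXiv:1711.08722.

\bibitem[Bow]{Bow} L. Bowen, {\it The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. 4 (2010), 419--432.

\bibitem[Bro]{Bro} K. S. Brown, {\it Cohomology of groups}, Springer, 1982.

\bibitem[CLS]{CLS} H. Cho, J.-F. Lafont and R. Skipper, {\it Small cancellation for random branched covers of groups}, arXiv:2511.00364 (2025).

\bibitem[Coo]{Coo} D. Cooper, {\it The volume of a closed hyperbolic $3$-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. 127 (1999), 941--942.

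\bibitem[CT]{CT} T. M. Cover and J. A. Thomas, {\it Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem[Del]{Del} T. Delzant, {\it D\'ecomposition d'un groupe en produit libre ou somme amalgam\'ee}, J. Reine Angew. Math. 470 (1996), 153--180.

\bibitem[FW]{FW} N. J. Fine and H. S. Wilf, {\it Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[HP]{HP} L. Hanany and D. Puder, {\it Word measures on symmetric groups}, Int. Math. Res. Not. (2023), 9221--9297.

\bibitem[KS]{KS} I. Kapovich and P. Schupp, {\it Delzant's $T$-invariant, Kolmogorov complexity and one-relator groups}, Comment. Math. Helv. 80 (2005), 911--933.

\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, {\it Combinatorial group theory}, Springer, 1977.

\bibitem[MW]{MW} J. P. McCammond and D. T. Wise, {\it Fans and ladders in small cancellation theory}, Proc. London Math. Soc. 84 (2002), 599--644.

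\bibitem[Nic]{Nica} A. Nica, {\it On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms 5 (1994), 703--730.

\bibitem[Oll]{Oll} Y. Ollivier, {\it A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, 2005.

\bibitem[RS]{RS} E. Rips and Z. Sela, {\it Canonical representatives and equations in hyperbolic groups}, Invent. Math. 120 (1995), 489--512.

\bibitem[Sta]{Sta} J. R. Stallings, {\it On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968), 312--334.

\bibitem[Str]{Str} R. Strebel, {\it Small cancellation groups}, appendix to Sur les groupes hyperboliques d'apr\`es Mikhael Gromov, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem[Wor]{Wor} N. C. Wormald, {\it Models of random regular graphs}, in Surveys in Combinatorics 1999, Cambridge Univ. Press, 239--298.

\end{thebibliography}

\end{document}
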